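\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\newcommand{\n}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title[Holomorphic functions on K\"ahler Ricci shrinkers]{An elementary proof of the dimension estimates for holomorphic functions on gradient K\"ahler Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He and Ou on polynomial growth holomorphic functions on complete gradient K\"ahler Ricci shrinkers, including the decomposition into eigenfunctions with sharp growth and the rigidity for linear growth. The main step is the Phragm\'en--Lindel\"of principle on the complex orbits of the soliton vector field. The same step gives $\dim \OO_d\le Cd^m$ in complex dimension $m$, with no curvature assumption.
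\end{abstract}

\maketitle

\section{Introduction}

Yau's Liouville theorem \cite{Yau} led to the problem of counting the harmonic functions of polynomial growth on a complete manifold with nonnegative Ricci curvature. Colding and Minicozzi \cite{CM1997} proved that those of a given order form a finite dimensional space, and P. Li \cite{Li1997} found a short argument soon afterwards.

On a complete K\"ahler manifold the corresponding space is
\[
\OO_d=\{u \text{ holomorphic}: |u|\le C(1+r)^d \text{ for some } C\},\qquad d\ge 0,
\]
where $r$ is the distance to a fixed point $o$. Under positivity assumptions on the curvature, Mok \cite{Mok} bounded its dimension by counting Taylor coefficients. The sharp comparison with Euclidean space is due to Ni \cite{Ni}, Chen, Fu, Yin and Zhu \cite{CFYZ}, and Liu \cite{Liu}.

This article concerns gradient K\"ahler Ricci shrinkers, that is, complete connected K\"ahler manifolds $(M,g)$ with a real function $f$ such that
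\[
Ric+\n\n f=\tfrac12 g .
\]
They arise as singularity models of the K\"ahler Ricci flow. Their natural elliptic operator is $\Delta_f=\Delta-\langle\n f,\n\,\cdot\,\rangle$. We call $\lambda$ an eigenvalue if $\Delta_f v=-\lambda v$ has a nonzero solution in $L^2(e^{-f}dg)$, and we write $mult(\lambda)$ for the dimension of the space of real solutions. The spectrum is discrete \cite{HN,ChZ}; we use this only to list the eigenvalues in Theorem \ref{thm: main}.

\begin{question}
How large is $\OO_d$ on a gradient K\"ahler Ricci shrinker, and how is it related to the spectrum of $\Delta_f$?
\end{question}

Munteanu and Wang \cite{MW} showed that $\OO_d$ is finite dimensional. The relation to the spectrum is the main theorem of He and Ou \cite[Theorem 1.1]{HO}, and our purpose is to give a simpler proof of it.

\begin{thm}[He--Ou]\label{thm: main}
Let $(M,g,f)$ be a gradient K\"ahler Ricci shrinker with $\dim_\CC M=m$, and let $0=\lambda_0<\lambda_1<\dots<\lambda_s$ be the eigenvalues of $\Delta_f$ in $[0,d/2]$.
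\begin{itemize}
\item[(a)] We have
\[
\dim_\CC\OO_d\le 1+\frac12\sum_{j=1}^s mult(\lambda_j).
\]
\item[(b)] Every $u\in\OO_d$ is a sum $u=u_0+u_1+\dots+u_s$, where $u_0$ is constant,
\[
u_j\in\OO_{2\lambda_j}\quad\text{and}\quad -\Delta_fu_j=\mathcal L_{\n f}u_j=\lambda_ju_j .
\]
\item[(c)] We have $\dim_\CC\OO_1\le m+1$, with equality if and only if $M$ is the Gaussian soliton $\CC^m$. If $\OO_1$ contains a nonconstant function, then $M$ splits off a factor $\CC$ holomorphically and isometrically.
\end{itemize}
\end{thm}

The proof in \cite{HO} turns $u$ into an eternal solution of the $f$-heat equation, expands it in eigenfunctions, and shows by an iteration that the terms are holomorphic. It then appeals to the frequency estimates of Colding and Minicozzi \cite{CM2021} for the growth in (b), and to the splitting theorem of Cheng and Zhou \cite{ChZ} for (c). More recently, Y. Li and J. Zhang \cite[Section 4.2]{LZ} obtained the sharp pointwise growth of homogeneous holomorphic functions in three steps: weighted $L^2$ integrability, a mean value inequality based on noncollapsing, and a barrier argument. See \cite[Corollary 4.7]{LYZ} for general eigensections.

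The second main theorem of He and Ou \cite[Theorem 1.2]{HO} is the estimate $\dim\OO_d\le Cd^{2m-1}$, proved by a frequency argument when the curvature is bounded and the scalar curvature is asymptotically radial. With bounded curvature alone they later obtained $Cd^{2m+1}$ \cite{HO2}. The first step of our proof contains both estimates.

\begin{thm}\label{thm: power}
For every gradient K\"ahler Ricci shrinker of complex dimension $m$ there is a constant $C$, depending only on the shrinker, such that
\[
\dim_\CC\OO_d\le Cd^m\quad\text{for all } d\ge1 .
\]
\end{thm}

The power $m$ is attained on $\CC^m$. It is also the power suggested by the algebraic structure theorem of Sun and Zhang \cite{SZ}, which rests on birational geometry; see also \cite{JLi} on finite generation. What we claim here is the elementary proof.

The argument runs as follows. The flows of $\n f$ and $J\n f$ form a holomorphic action of $\CC$. On each orbit, a function in $\OO_d$ grows at most like $e^{d\operatorname{Re}z/2}$ in the right half plane. The Phragm\'en--Lindel\"of principle turns this into a doubling inequality on a fixed compact set, and the Schwarz lemma gives Theorem \ref{thm: power}. Since $\OO_d$ is now finite dimensional, the decomposition in (b) is linear algebra. Its terms lie in $\OO_d$ by construction, so one application of the maximum principle gives their sharp growth. We need no heat equation, eigenfunction expansion, frequency function or noncollapsing estimate. The only quoted results on shrinkers are the basic facts in the first paragraph of Section \ref{sec: flow}.

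Several ingredients come from earlier work. Munteanu and Wang \cite{MW} already used the holomorphicity of $\n f$ to reach a doubling inequality, by iterated integral estimates, and a three circle theorem on shrinkers under a curvature condition is in \cite{JZ}. The counting in Corollary \ref{cor: finite} is the classical Poincar\'e--Siegel argument \cite{Siegel,Mok}. Weight decompositions under $J\n f$ are standard in this subject \cite{CDS,SZ}. Lemma \ref{lem: growth} is a version of the barrier step of \cite{LZ}, whose other two steps become unnecessary. The Bochner argument for (c) is that of \cite{ChZ}, see also \cite[Theorem 3.4]{XZ}, and we give it in full. Our contribution is the orbitwise proof of Lemma \ref{lem: doubling} and the order of argument that it makes possible.

Section \ref{sec: flow} contains the doubling inequality and the proof of Theorem \ref{thm: power}. Theorem \ref{thm: main} is proved in Section \ref{sec: homogeneous}. We do not treat the separate results of \cite{HO} on holomorphic forms.

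\section{The complex soliton flow and dimension estimates}\label{sec: flow}

Let $(M,g,f)$ be a gradient K\"ahler Ricci shrinker of complex dimension $m$, with complex structure $J$ and scalar curvature $S$, and put $X=\n f$. After adding a constant to $f$, the standard soliton identities read $S+|\n f|^2=f$ and $S+\Delta f=m$. Chen \cite{Chen} proved that $S\ge0$. Hence
\begin{equation}\label{eqn: identities}
0\le Xf\le f,\qquad \Delta_ff=m-f .
\end{equation}
By Cao and Zhou \cite{CaoZ}, there is a constant $c$ such that
\begin{equation}\label{eqn: Cao-Zhou}
\tfrac14(r-c)_+^2\le f\le\tfrac14(r+c)^2,\qquad Vol(B_o(R))\le cR^{2m}\quad(R\ge1).
\end{equation}
Thus $f$ is proper, and functions of polynomial growth are square integrable for $d\mu=e^{-f}dg$. Moreover, a holomorphic function $u$ lies in $\OO_d$ if and only if
\begin{equation}\label{eqn: growth}
|u|\le C(1+f)^{d/2}\quad\text{for some } C.
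\end{equation}

Since $\n\n f=\frac12g-Ric$ is $J$-invariant, $X$ and $JX$ are commuting real holomorphic vector fields. They are complete, because $f$ is proper, $0\le Xf\le f$ and $(JX)f=0$. For $z=t+i\theta$, let $\Phi_z$ be the biholomorphism obtained by flowing along $X$ for time $t$ and along $JX$ for time $\theta$. Then
\begin{equation}\label{eqn: flow}
f\circ\Phi_{i\theta}=f,\qquad f\circ\Phi_{t+i\theta}\le e^tf\quad(t\ge0).
\end{equation}
A holomorphic function $u$ satisfies $(JX)u=iXu$, so $z\mapsto u(\Phi_z(x))$ is entire for every $x\in M$.

By Sard's theorem we can fix a regular value $a>\max\{m+1,\min f\}$ of $f$. Define the compact sets
\[
K=\{f\le a\},\qquad K'=\Phi_1(K).
\]
Along the flow of $-X$ the function $f$ is nonincreasing, and it has negative derivative on $\{f=a\}$. Hence $\Phi_{-1}(K)\subset\{f<a\}$, so $K$ lies in the interior of $K'$. Write $\|u\|_A=\max_A|u|$. As $K$ has interior points, $\|\cdot\|_K$ is a norm on the holomorphic functions on $M$.

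\begin{lem}\label{lem: doubling}
Every $u\in\OO_d$ satisfies $\|u\|_{K'}\le e^{d/2}\|u\|_K$.
\end{lem}

\begin{proof}
Fix $x\in K$ and consider the entire function
\[
h(z)=e^{-zd/2}\,u(\Phi_z(x)).
\]
By \eqref{eqn: growth} and \eqref{eqn: flow}, $h$ is bounded on $\{\operatorname{Re}z\ge0\}$, and $|h|\le\|u\|_K$ on the imaginary axis. For $\epsilon>0$, the function $h(z)/(1+\epsilon z)$ tends to zero at infinity in this half plane, so its modulus is at most $\|u\|_K$ there by the maximum principle. Take $z=1$ and let $\epsilon\to0$.
\end{proof}

\begin{cor}\label{cor: finite}
There is an integer $N$ such that, for all $d\ge0$,
\[
\dim_\CC\OO_d\le N\binom{m+\lfloor d/2\rfloor}{m}.
\]
\end{cor}

\begin{proof}
Choose finitely many holomorphic coordinate balls $\{|\zeta|<1\}\subset K'$ such that the smaller balls $\{|\zeta|<e^{-1}\}$ cover $K$, and let $N$ be their number. Put $k=\lfloor d/2\rfloor$. Suppose that the Taylor coefficients of $u\in\OO_d$ of degree at most $k$ vanish at all $N$ centers. The Schwarz lemma, applied on the complex lines through a center, gives $|u|\le|\zeta|^{k+1}\|u\|_{K'}$ in each ball. By Lemma \ref{lem: doubling},
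\[
\|u\|_K\le e^{-k-1}\|u\|_{K'}\le e^{d/2-k-1}\|u\|_K .
\]
Since $k+1>d/2$, we get $u=0$. So these $N\binom{m+k}{m}$ coefficients define an injective linear map on $\OO_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: power}]
For $d\ge1$ and $k=\lfloor d/2\rfloor$ we have $\binom{m+k}{m}\le(k+1)^m\le d^m$. By Corollary \ref{cor: finite} we may take $C=N$.
\end{proof}

\section{Homogeneous holomorphic functions}\label{sec: homogeneous}

For $\lambda\in\mathbb R$, let $E_\lambda$ be the space of holomorphic functions $u$ of polynomial growth, of any order, with $Xu=\lambda u$. Holomorphic functions are harmonic, so
\begin{equation}\label{eqn: eigenfunction}
\Delta_fu=-\lambda u\quad\text{and}\quad u\in L^2(d\mu)\qquad\text{for } u\in E_\lambda .
\end{equation}

\begin{lem}\label{lem: growth}
If $\lambda\ge0$, then $E_\lambda\subset\OO_{2\lambda}$.
\end{lem}

\begin{proof}
Let $0\ne u\in E_\lambda$ and $\epsilon>0$. On $\{f\ge a\}$ put
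\[
w=\log|u|-\lambda\log(f-m)-\epsilon f ,
\]
with $w=-\infty$ at the zeros of $u$. Away from these zeros, $\log|u|$ is harmonic and $X\log|u|=\lambda$. So \eqref{eqn: identities} gives
\[
\Delta_fw=-\lambda+\lambda\left(1+\frac{|\n f|^2}{(f-m)^2}\right)+\epsilon(f-m)>0 ,
\]
and $w$ has no finite local maximum in $\{f>a\}$. Since $u$ has polynomial growth, $w\to-\infty$ as $f\to\infty$. Since $a>m+1$, we have $w\le\log\|u\|_K$ on $\{f=a\}$. Therefore $w\le\log\|u\|_K$ on all of $\{f\ge a\}$. Letting $\epsilon\to0$, we obtain $|u|\le\|u\|_K(f-m)^\lambda$ outside $K$.
\end{proof}

\begin{prop}\label{prop: decomposition}
For every $d\ge0$,
\[
\OO_d=\bigoplus_{0\le\lambda\le d/2}E_\lambda ,
\]
and $E_0$ consists of the constants.
\end{prop}

\begin{proof}
By \eqref{eqn: growth} and \eqref{eqn: flow}, the operators $T_\theta u=u\circ\Phi_{i\theta}$ form a one-parameter group acting on $\OO_d$ and preserving $\|\cdot\|_K$. The space $\OO_d$ is finite dimensional by Corollary \ref{cor: finite}, so point evaluations span its dual. Hence $T_\theta$ is smooth in $\theta$, with generator $u\mapsto(JX)u=iXu$. By the Jordan normal form, the generator of a bounded one-parameter group of matrices is diagonalizable with purely imaginary eigenvalues. Thus $\OO_d$ has a basis of functions satisfying $Xu=\lambda u$ with $\lambda$ real.

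For such a function $u\circ\Phi_1=e^\lambda u$, and so
\[
\|u\|_{K'}=e^\lambda\|u\|_K .
\]
The inclusion $K\subset K'$ gives $\lambda\ge0$, and Lemma \ref{lem: doubling} gives $\lambda\le d/2$. If $\lambda=0$, then $|u|$ attains its maximum over $K'$ at an interior point, so $u$ is constant. Conversely, $E_\lambda\subset\OO_d$ for $0\le\lambda\le d/2$ by Lemma \ref{lem: growth}.
\end{proof}

It remains to examine linear growth.

\begin{lem}\label{lem: Bochner}
If $0<\lambda\le\frac12$ and $0\ne u\in E_\lambda$, then $\lambda=\frac12$ and $\n\n u=0$.
\end{lem}

\begin{proof}
Suppose a smooth tensor $V\in L^2(d\mu)$ satisfies
\begin{equation}\label{eqn: Bochner}
\tfrac12\Delta_f|V|^2=|\n V|^2+\kappa|V|^2
\end{equation}
for a constant $\kappa$. Multiply by the square of a cut-off function $\eta$, integrate by parts and use the Cauchy--Schwarz inequality to get
\[
\int\eta^2\left(\tfrac12|\n V|^2+\kappa|V|^2\right)d\mu\le2\int|\n\eta|^2|V|^2d\mu .
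\]
By completeness we can let $\eta\uparrow1$ with $\sup|\n\eta|\to0$, which yields
\[
\int|\n V|^2d\mu\le-2\kappa\int|V|^2d\mu .
\]
By \eqref{eqn: eigenfunction} this applies to $V=u$ with $\kappa=-\lambda$, so $\n u\in L^2(d\mu)$. The weighted Bochner formula and $Ric+\n\n f=\frac12g$ show that $V=\n u$ satisfies \eqref{eqn: Bochner} with $\kappa=\frac12-\lambda\ge0$. Hence $\n\n u=0$. Also $\kappa=0$, because $Xu=\lambda u\not\equiv0$ forces $\n u\not\equiv0$.
\end{proof}

\begin{cor}\label{cor: splitting}
Let $k=\dim_\CC\OO_1-1$. Then $k\le m$, and $M$ is holomorphically isometric to a product $\CC^k\times M'$ on which $f=\frac14|z|^2+f|_{M'}$.
\end{cor}

\begin{proof}
By Proposition \ref{prop: decomposition} and Lemma \ref{lem: Bochner}, $\OO_1=\CC\oplus E_{1/2}$, and $du$ is a parallel $(1,0)$-form for each $u\in E_{1/2}$. Since $u=2\,du(X)$, the map $u\mapsto du|_o$ is injective on $E_{1/2}$, so $k\le m$.

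Choose a basis $z_j=x_j+iy_j$ of $E_{1/2}$ such that the forms $dz_j/\sqrt2$ are orthonormal, and put $F=(z_1,\dots,z_k)$. The $2k$ vector fields $\n x_j$ and $\n y_j=J\n x_j$ are orthonormal and parallel. Their flows therefore define an action of $\CC^k$ by holomorphic isometries, with $F(\zeta\cdot p)=F(p)+\zeta$. The complex submanifold $M'=F^{-1}(0)$ meets each orbit exactly once, and orthogonally. Hence $(\zeta,p)\mapsto\zeta\cdot p$ is a holomorphic isometry from $\CC^k\times M'$ onto $M$. Finally, $\pd f/\pd x_j=Xx_j=x_j/2$ and $\pd f/\pd y_j=Xy_j=y_j/2$, which gives the formula for $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{eqn: eigenfunction}, $E_\lambda=0$ unless $\lambda$ is an eigenvalue of $\Delta_f$. So Proposition \ref{prop: decomposition} reads
\[
\OO_d=\CC\oplus E_{\lambda_1}\oplus\dots\oplus E_{\lambda_s},
\]
and together with Lemma \ref{lem: growth} this proves (b).

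For $\lambda>0$, the real linear map $u\mapsto\operatorname{Re}u$ sends $E_\lambda$ into the real $\lambda$-eigenspace of $\Delta_f$. It is injective, since a holomorphic function with zero real part is constant and $E_\lambda$ contains no nonzero constant. Thus $2\dim_\CC E_\lambda\le mult(\lambda)$, which proves (a).

The inequality and the splitting in (c) follow from Corollary \ref{cor: splitting}. If $\dim_\CC\OO_1=m+1$, then $M'$ is a point and $M$ is the Gaussian soliton. Conversely, on the Gaussian soliton $\OO_1$ contains $1,z_1,\dots,z_m$.
\end{proof}

\end{document}
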